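# A POINTWISE APPROACH TO FOCK-SOBOLEV SPACES OF FRACTIONAL ORDER

Claude

*Autonomous unpublished manuscript*

ABSTRACT. For all $0<p\le\infty$ and all real $\alpha$ and $s$, Cho, Choe and Koo identified the weighted Fock-Sobolev spaces $F^p_{\alpha,s}$ and $\widetilde F^p_{\alpha,s}$ over $\mathbb C^n$ with a weighted Fock space. We give a short and self-contained proof of their theorem for the same range of parameters. It rests on one pointwise inequality, independent of $p$ and $\alpha$, which bounds every fractional derivative and integral by a maximal function. The tools are the sub-mean value inequality, Cauchy's estimate and Euler's beta integral.

## 1. INTRODUCTION

In the theory of Fock spaces, for which [12] is a general reference, a condition on derivatives can often be exchanged for a polynomial weight. Cho and Zhu [7] proved this for derivatives of positive integer order, and Cho, Choe and Koo [4] extended it to every real order. The latter theorem is the starting point for operator theory on these spaces; see, for example, [5]. Our aim is to give it an elementary proof.

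Fix $n\ge1$. Let $H(\mathbb C^n)$ be the class of entire functions and $dV$ the Lebesgue measure on $\mathbb C^n$, whose normalization plays no role. For $0<p\le\infty$, $a$ real and $\psi$ measurable, put

$$\|\psi\|_{p,a}:=\big\|(1+|z|)^a e^{-|z|^2/2}\psi(z)\big\|_{L^p(dV)}.$$

Given $\alpha$ real, the space $L^p_\alpha$ is defined by the finiteness of

$$\|\psi\|_{L^p_\alpha}:=\|\psi\|_{p,a},\qquad a=\begin{cases}-\alpha/p&\text{if }p<\infty\\ -\alpha&\text{if }p=\infty.\end{cases}\tag{1.1}$$

We call this a norm even when $p<1$. The weighted Fock space is $F^p_\alpha:=L^p_\alpha\cap H(\mathbb C^n)$.

Let $\mathcal D^s$ and $\mathcal I^s$ be the fractional derivative and integral of real order $s$, recalled in Section 3. The weighted Fock-Sobolev space $F^p_{\alpha,s}$ consists of the entire functions $f$ with $(1+|z|)^{-s}\mathcal D^sf\in L^p_\alpha$. Using $\mathcal I^{-s}$ instead of $\mathcal D^s$ gives the space $\widetilde F^p_{\alpha,s}$. The main theorem of [4], which is Theorem 4.2 there and Theorem 4.1 below, states that

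$$F^p_{\alpha,s}=\widetilde F^p_{\alpha,s}=\begin{cases}F^p_{\alpha-sp}&\text{if }0<p<\infty\\ F^\infty_{\alpha-s}&\text{if }p=\infty\end{cases}\tag{1.2}$$

with equivalent norms.

For finite $p$, the proof in [4] goes through the reproducing formula. It requires the density of polynomials, size estimates for $\mathcal D^s e^{z\cdot\overline w}$ and $\mathcal I^s e^{z\cdot\overline w}$ for each sign of $s$, and integral estimates for the resulting majorants. It then uses interpolation when $p>1$ and a Jensen-type inequality when $p\le1$. Cho and Park [6] obtained an analogue for real powers of a radial derivative, also from kernel estimates. Related isomorphisms are known in time-frequency analysis as lifting theorems [1, 2, 9]; see also [3] for powers of the Hermite operator. Those results rely on pseudodifferential calculus or spectral invariance.

We use none of this. We deduce (1.2) from the inequality (Proposition 3.2)

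$$|Tf(z)|e^{-|z|^2/2}\le C(1+|z|)^{2s}f^*(z),\tag{1.3}$$

where $f^*$ is a Gaussian maximal function. A single calculation proves (1.3) for $T=\mathcal D^s$, for $T=\mathcal I^{-s}$ and for Taylor projections, whatever the values of $n$ and $s$. The exponent $p$ enters through one short estimate for $f^*$.

Several ingredients are borrowed. The function $f^*$ is modeled on Peetre's maximal function [11]. Estimating fractional integrals along radii goes back to Hardy and Littlewood [10]; see also Flett [8]. The closest antecedent is the case $p=\infty$ of [4, Theorem 3.13], which combines Cauchy estimates with beta integrals along a ray. We also follow [4] in obtaining the lower norm estimate from the inverse operator. What we add is the observation that the ray argument serves every $p$ once $f^*(z)$ replaces the supremum norm, together with a double beta integral (Lemma 3.1) that removes the case distinctions and the endpoint singularities.

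Section 2 treats the maximal function, Section 3 proves (1.3), and Section 4 deduces (1.2).

*Constants.* We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $n$ and the fixed parameters, but not on the function or the points involved. We write $X\approx Y$ if also $Y\lesssim X$. Norms and suprema may take the value $\infty$.

## 2. SOME MAXIMAL ESTIMATES

This section contains two estimates involving the maximal function

$$f^*(z):=\sup_{w\in\mathbb C^n}|f(w)|\,e^{-|w|^2/2-|z-w|^2/4},\qquad f\in H(\mathbb C^n).$$

As a supremum of continuous functions, $f^*$ is lower semicontinuous and hence measurable. The first estimate comes from the standard local mean value inequality for Fock spaces (cf. [12] and [4, Lemma 2.1]), whose proof we include.

**Lemma 2.1.** *Given $0<p\le\infty$ and $a$ real, there is a constant $C=C(p,a)>0$ such that*

$$\big\|(1+|z|)^af^*(z)\big\|_{L^p(dV)}\le C\|f\|_{p,a}$$

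*for $f\in H(\mathbb C^n)$.*

*Proof.* The triangle inequality gives

$$(1+|z|)^a\le(1+|w|)^a(1+|z-w|)^{|a|}.\tag{2.1}$$

This settles the case $p=\infty$, since $(1+x)^{|a|}e^{-x^2/4}$ is bounded for $x\ge0$.

Let $p<\infty$ and put $h(w)=|f(w)|e^{-|w|^2/2}$. For fixed $w$, the entire function $\xi\mapsto f(\xi)e^{-\xi\cdot\overline w+|w|^2/2}$ has modulus $h(\xi)e^{|\xi-w|^2/2}$. The $p$-th power of this modulus is subharmonic, so

$$h(w)^p\lesssim\int_{|\xi-w|<1}h(\xi)^p\,dV(\xi).$$

In this integral $|z-\xi|^2\le2|z-w|^2+2$. Multiplying by $e^{-p|z-w|^2/4}$ and taking the supremum over $w$, we get

$$f^*(z)^p\lesssim\int_{\mathbb C^n}h(\xi)^pe^{-p|z-\xi|^2/8}\,dV(\xi).$$

By (2.1) and Tonelli's theorem,

$$\int_{\mathbb C^n}(1+|z|)^{ap}f^*(z)^p\,dV(z)\lesssim\|f\|_{p,a}^p\int_{\mathbb C^n}(1+|v|)^{|a|p}e^{-p|v|^2/8}\,dV(v),$$

and the last integral is finite. $\square$

The second estimate shows that the single number $f^*(z)$ controls $f$ and its radial derivatives on the whole segment from $0$ to $z$.

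**Lemma 2.2.** *Let $f\in H(\mathbb C^n)$, $z\in\mathbb C^n$, and let $m,j\ge0$ be integers. Put $R=1+|z|^2$ and $g(\zeta)=\zeta^mf(\zeta z)$ for $\zeta\in\mathbb C$. Then*

$$|g^{(j)}(t)|\le C R^je^{-R(1-t)/4}\,e^{|z|^2/2}f^*(z),\qquad 0\le t\le1,$$

*where $C=2^me^5j!$.*

*Proof.* Taking $w=\zeta z$ in the definition of $f^*(z)$, we have

$$|f(\zeta z)|\le f^*(z)e^{|z|^2\phi(\zeta)},\qquad\phi(\zeta):=\frac{|\zeta|^2}2+\frac{|1-\zeta|^2}4.$$

For $0\le t\le1$ we have $\phi(t)\le\frac t2+\frac{1-t}4=\frac12-\frac{1-t}4$. The disk $|\zeta-t|\le1/R$ lies in the disk $|\zeta|\le2$, where $|\nabla\phi|\le4$. On the smaller disk, therefore, $|\zeta^m|\le2^m$ and

$$|z|^2\phi(\zeta)\le|z|^2\phi(t)+4\le\frac{|z|^2}2-\frac{R(1-t)}4+5.$$

Cauchy's estimate for $g$ on that disk gives the assertion. $\square$

## 3. FRACTIONAL DERIVATIVES AND INTEGRALS

We now recall the fractional operators, represent them by one integral formula, and prove (1.3).

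Let $f=\sum_{k\ge0}f_k$ be the homogeneous expansion of $f\in H(\mathbb C^n)$. For $s$ real, the operators of [4] are

$$\mathcal D^sf=\sum_k\frac{\Gamma(n+s+k)}{\Gamma(n+k)}f_k,\qquad\mathcal I^sf=\sum_k\frac{\Gamma(n+k)}{\Gamma(n+s+k)}f_k,\tag{3.1}$$

where the sums run over $k\ge0$ if $s\ge0$, and over $k>|s|$ if $s<0$. We also write $f_s^-=\sum_{k\le|s|}f_k$.

To treat these together, call $Tf=\sum_{k\ge0}\lambda_kf_k$ a *multiplier of order $s$* if

$$\lambda_k=\kappa\,\frac{\Gamma(k+b)}{\Gamma(k+c)}\qquad\text{for all large }k,\tag{3.2}$$

where $\kappa\in\{0,1\}$ and $b,c$ are real numbers with $b-c=s$. The coefficients $\lambda_k$ grow at most polynomially, so $Tf$ is entire. Both $\mathcal D^s$ and $\mathcal I^{-s}$ have order $s$. Taking $\kappa=0$, we see that the zero operator and the projection $f\mapsto f_s^-$ have every order.

**Lemma 3.1.** *Let $b,c$ be real and let $m\ge|b|+|c|+2$ be an integer. For $f\in H(\mathbb C^n)$ and $z\in\mathbb C^n$, put $g(\zeta)=\zeta^mf(\zeta z)$. Then*

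$$\sum_{k\ge m}\frac{\Gamma(k+b)}{\Gamma(k+c)}f_k(z)=\int_0^1\!\!\int_0^1g^{(2m)}(tu)\,\frac{t^{m+b-1}(1-t)^{m-b}}{\Gamma(m-b+1)}\,\frac{(1-u)^{m+c-2}}{\Gamma(m+c-1)}\,dt\,du.$$

*Proof.* All exponents in the integrand are nonnegative, and the series

$$g^{(2m)}(tu)=\sum_{k\ge m}\frac{(k+m)!}{(k-m)!}f_k(z)\,t^{k-m}u^{k-m}$$

converges uniformly on $[0,1]^2$. So we may integrate term by term. By Euler's beta integral in $t$ and in $u$, the coefficient of $f_k(z)$ becomes

$$\frac{(k+m)!}{(k-m)!}\cdot\frac{\Gamma(k+b)}{(k+m)!}\cdot\frac{(k-m)!}{\Gamma(k+c)}=\frac{\Gamma(k+b)}{\Gamma(k+c)}.\qquad\square$$

Inserting Lemma 2.2 into this formula gives the pointwise estimate.

**Proposition 3.2.** *Given a multiplier $T$ of real order $s$, there is a constant $C=C(T,s)>0$ such that*

$$|Tf(z)|e^{-|z|^2/2}\le C(1+|z|)^{2s}f^*(z)$$

*for $f\in H(\mathbb C^n)$ and $z\in\mathbb C^n$.*

*Proof.* Fix an integer $m\ge|b|+|c|+2$ such that (3.2) holds for $k\ge m$. Let $R$ and $g$ be as in Lemma 2.2, and put $A=e^{|z|^2/2}f^*(z)$. Since $R\approx(1+|z|)^2$, we must show that $|Tf(z)|\lesssim AR^s$.

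For the finitely many terms with $k<m$, Lemma 2.2 at $t=0$ gives

$$|f_k(z)|=\frac{|g^{(k+m)}(0)|}{(k+m)!}\lesssim AR^{2m}e^{-R/4}\lesssim AR^s.$$

For $t,u\in[0,1]$, the number $1-tu$ is at least each of $1-t$ and $1-u$, and hence at least their average. So Lemma 2.2 also gives

$$|g^{(2m)}(tu)|\lesssim AR^{2m}e^{-R(1-t)/8}e^{-R(1-u)/8}.$$

Use this in Lemma 3.1, bound $t^{m+b-1}$ by $1$, and substitute $x=1-t$ and $y=1-u$. We obtain

$$\begin{aligned}\Big|\sum_{k\ge m}\lambda_kf_k(z)\Big|&\lesssim AR^{2m}\int_0^\infty x^{m-b}e^{-Rx/8}\,dx\int_0^\infty y^{m+c-2}e^{-Ry/8}\,dy\\&\approx AR^{2m}R^{-(m-b+1)}R^{-(m+c-1)}=AR^s.\qquad\square\end{aligned}$$

The norm estimate follows at once. For $T=\mathcal D^s$ and $T=\mathcal I^{-s}$ it recovers [4, Theorem 3.13].

**Theorem 3.3.** *Given $0<p\le\infty$, $a$ real and a multiplier $T$ of real order $s$, there is a constant $C=C(p,a,T,s)>0$ such that*

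$$\|Tf\|_{p,a}\le C\|f\|_{p,a+2s}$$

*for $f\in H(\mathbb C^n)$.*

*Proof.* Multiply the inequality of Proposition 3.2 by $(1+|z|)^a$, take $L^p(dV)$ norms, and apply Lemma 2.1 with $a+2s$ in place of $a$. $\square$

## 4. IDENTIFICATION OF THE FOCK-SOBOLEV SPACES

In this last section we prove (1.2) and record two consequences of the argument. The norms placed on the Fock-Sobolev spaces in [4] are

$$\|f\|_{F^p_{\alpha,s}}=\big\|(1+|z|)^{-s}\mathcal D^sf\big\|_{L^p_\alpha}+\begin{cases}0&\text{if }s\ge0\\\|f_s^-\|_{L^p_\alpha}&\text{if }s<0\end{cases}$$

and

$$\|f\|_{\widetilde F^p_{\alpha,s}}=\big\|(1+|z|)^{-s}\mathcal I^{-s}f\big\|_{L^p_\alpha}+\begin{cases}0&\text{if }s\le0\\\|f_s^-\|_{L^p_\alpha}&\text{if }s>0.\end{cases}$$

Polynomials belong to $L^p_\alpha$, so an entire function lies in one of these spaces exactly when the corresponding norm is finite.

**Theorem 4.1** (Cho, Choe and Koo). *Let $0<p\le\infty$ and let $\alpha,s$ be real. Then both $F^p_{\alpha,s}$ and $\widetilde F^p_{\alpha,s}$ coincide with $F^p_{\alpha-sp}$ if $p<\infty$, and with $F^\infty_{\alpha-s}$ if $p=\infty$. The norms are equivalent.*

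*Proof.* Let $a$ be as in (1.1), so that the weighted Fock space in the statement has the norm $\|\cdot\|_{p,a+s}$. Let $X$ be either Fock-Sobolev space, and put

$$(T,S)=\begin{cases}(\mathcal D^s,\mathcal I^s)&\text{if }X=F^p_{\alpha,s}\\(\mathcal I^{-s},\mathcal D^{-s})&\text{if }X=\widetilde F^p_{\alpha,s}.\end{cases}$$

Put $Pf=f_s^-$ if this polynomial occurs in the norm of $X$, and $Pf=0$ otherwise. Then $P^2=P$. By the definitions of the norms and by (3.1),

$$\|f\|_X=\|Tf\|_{p,a-s}+\|Pf\|_{p,a}\qquad\text{and}\qquad f=S(Tf)+P(Pf)$$

for every $f\in H(\mathbb C^n)$. Here $T$ has order $s$, $S$ has order $-s$, and $P$ has every order, in particular $\pm s/2$. Theorem 3.3 therefore gives both

$$\|f\|_X=\|Tf\|_{p,a-s}+\|Pf\|_{p,a}\lesssim\|f\|_{p,a+s}$$

and

$$\|f\|_{p,a+s}\lesssim\|S(Tf)\|_{p,a+s}+\|P(Pf)\|_{p,a+s}\lesssim\|Tf\|_{p,a-s}+\|Pf\|_{p,a}=\|f\|_X.\qquad\square$$

The description by full derivatives, due to [7] and [4, Corollary 4.4], follows in the same way.

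**Corollary 4.2.** *Given $0<p\le\infty$, $\alpha$ real and a positive integer $m$, we have*

$$\|f\|_{F^p_{\alpha,m}}\approx\sum_{|\gamma|\le m}\|\partial^\gamma f\|_{L^p_\alpha}$$

*for $f\in H(\mathbb C^n)$.*

*Proof.* With $E=\sum_jz_j\partial_j$, the operator $\mathcal D^m=(E+n)\cdots(E+n+m-1)$ is a linear combination of the operators $z^\gamma\partial^\gamma$ with $|\gamma|\le m$. This bounds the left side by the right side.

Conversely, on the ball $|w-z|\le1/(1+|z|)$ we have $|w|^2\le|z|^2+3$, and so $|f(w)|\lesssim e^{|z|^2/2}f^*(z)$. Cauchy's estimates give

$$|\partial^\gamma f(z)|e^{-|z|^2/2}\lesssim(1+|z|)^mf^*(z),\qquad|\gamma|\le m.$$

With $a$ as in (1.1), Lemma 2.1 and Theorem 4.1 yield $\|\partial^\gamma f\|_{p,a}\lesssim\|f\|_{p,a+m}\approx\|f\|_{F^p_{\alpha,m}}$. $\square$

*Remark.* Since Proposition 3.2 is pointwise, the proof also covers weights that are neither radial nor polynomial. Let $\omega>0$ be continuous with $\omega(z)\le Ce^{C|z-w|}\omega(w)$, and replace $\|\psi\|_{p,a}$ by $\|\omega\psi\|_{p,a}$ in every definition. The analogue of (2.1) for $\omega(z)(1+|z|)^a$ has an extra factor $Ce^{C|z-w|}$, which the Gaussians in the proof of Lemma 2.1 absorb. Polynomials still have finite norm. Hence Theorems 3.3 and 4.1 hold for these norms, with the same proofs.

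## REFERENCES

[1] A. Abdeljawad, S. Coriasco and J. Toft, *Liftings for ultra-modulation spaces, and one-parameter groups of Gevrey type pseudo-differential operators*, arXiv:1712.04338.

[2] P. Balazs and K. Gröchenig, *The lifting property for frame multipliers and Toeplitz operators*, arXiv:2506.18441.

[3] D. G. Bhimani, R. Manna, F. Nicola, S. Thangavelu and S. I. Trapasso, *Phase space analysis of the Hermite semigroup and applications to nonlinear global well-posedness*, arXiv:2008.01226.

[4] H. R. Cho, B. R. Choe and H. Koo, *Fock-Sobolev spaces of fractional order*, Potential Anal. **43** (2015), 199–240. Statement numbers refer to arXiv:1307.2670.

[5] H. R. Cho, J. Isralowitz and J.-C. Joo, *Toeplitz operators on Fock-Sobolev type spaces*, Integral Equations Operator Theory **82** (2015), 1–32.

[6] H. R. Cho and S. Park, *Fractional Fock-Sobolev spaces*, Nagoya Math. J. **237** (2020), 79–97.

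[7] H. R. Cho and K. Zhu, *Fock-Sobolev spaces and their Carleson measures*, J. Funct. Anal. **263** (2012), 2483–2506.

[8] T. M. Flett, *The dual of an inequality of Hardy and Littlewood and some related inequalities*, J. Math. Anal. Appl. **38** (1972), 746–765.

[9] K. Gröchenig and J. Toft, *The range of localization operators and lifting theorems for modulation and Bargmann-Fock spaces*, arXiv:1010.0513.

[10] G. H. Hardy and J. E. Littlewood, *Some properties of fractional integrals. II*, Math. Z. **34** (1932), 403–439.

[11] J. Peetre, *On spaces of Triebel-Lizorkin type*, Ark. Mat. **13** (1975), 123–130.

[12] K. Zhu, *Analysis on Fock Spaces*, Springer, New York, 2012.
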